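\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\id}{\mathsf{id}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[A contracting homotopy for semilattice algebras]{An explicit contracting homotopy for Banach semilattice algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi proved that the simplicial chain complex of the $\ell^1$-algebra of a semilattice splits in positive degrees, naturally in the semilattice. We give a short proof by writing down a splitting. In degree $n$, a homotopy with $n+2$ terms contracts the complex up to an error whose $(n+1)$st power is zero, and a finite geometric series removes the error. The same calculation also yields the simplicial triviality of band algebras.
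\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a semilattice, that is, a commutative semigroup of idempotents. The convolution algebra $\ell^1(S)$ is amenable only when $S$ is finite \cite{DN}, but its cohomology with symmetric coefficients vanishes in positive degrees for every $S$. This was shown in degrees $1$ and $2$ by Dales and Duncan \cite{DD}, in degree $3$ by Gourdeau, Pourabbas and White \cite{GPW}, and in general by Choi \cite{C1}. The main theorem of \cite{C1} says that $\ell^1(S)$ is simplicially trivial when $S$ is unital. In its strong form, it provides a splitting of the simplicial chain complex which is natural in $S$.

We know of two earlier methods of proof. That of \cite{C1}, developed further in \cite{C2}, first treats finite free semilattices by means of a diagonal. It then builds natural splitting maps by recursion on the degree, transferring each from the free case by substitution. That of Choi, Gourdeau and White \cite{CGW} applies to all bands. It computes cyclic cohomology by successive normalisations, proves that the bar complex is exact, and then uses the Connes--Tzygan sequence.

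Our proof needs no free semilattices, diagonals, recursion on the degree or cyclic cohomology. We write down a map $k$ from partial products of the entries of a tuple, and a telescoping sum evaluates the error $R=\id-dk-kd$. Roughly speaking, $R$ multiplies the last entry of a tuple into the initial one and moves the others one place to the right. After $n$ steps the initial entry has absorbed all the others, and $R$ kills such tuples. Hence
\[ \sigma_n=k(\id+R+\dots+R^n) \]
is a natural splitting.

Several ingredients have precedents. The closest is \cite{CGW}: the strategy of splitting up to terms lower in a filtration, and then iterating, is used there, and partial products arise in its treatment of the bar complex \cite[\S4]{CGW}. Replacing a tuple by the constant tuple of its product is a device from \cite{C2}. The cancellation in Lemma~\ref{l:prism} follows the usual pattern for a presimplicial homotopy, and it is familiar from cyclic homology that a contraction of the bar complex leaves a rotation in the Hochschild complex; see \cite{Lo} for both. What appears to be new is the choice of $k$ and the nilpotence of its error.

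Section~\ref{s:background} fixes notation, Section~\ref{s:reduction} gives the standard passage to symmetric coefficients, and Section~\ref{s:statement} states the theorem. Its proof occupies Sections~\ref{s:homotopy} and~\ref{s:proof}, and uses only the definitions. Section~\ref{s:closing} treats bands.

\section{Background and definitions}\label{s:background}

Let $S$ be a semigroup and $A=\ell^1(S)$. The space of simplicial $n$-chains on $A$ is
\[ \C_n=A^{\widehat\otimes(n+1)}=\ell^1(S^{n+1}). \]
We identify a tuple $\bx=(x_0,\dots,x_n)$ with its point mass in $\C_n$. A bounded function from $S^{n+1}$ to a Banach space extends uniquely to a bounded linear map on $\C_n$, whose norm is the supremum norm of the function. We therefore define maps, and check identities, on tuples.

The boundary map $d:\C_n\to\C_{n-1}$ is $d=\sum_{j=0}^n(-1)^j\partial_j$, where
\[
\partial_j\bx=(x_0,\dots,x_jx_{j+1},\dots,x_n)\quad(j<n),\qquad
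\partial_n\bx=(x_nx_0,x_1,\dots,x_{n-1}).
\]
We put $d=0$ on $\C_0$. The homology of $\C_*$ is the \emph{simplicial homology} $\HH_*(A,A)$, and the cohomology of the dual complex is the \emph{simplicial cohomology} $\HH^*(A,A')$. The algebra is \emph{simplicially trivial} if $\HH^n(A,A')=0$ for all $n\ge1$. Semigroup homomorphisms act on tuples entry by entry, and a family of maps is \emph{natural} if it commutes with these actions.

When $S$ is a semilattice, $d$ also vanishes on $\C_1$. We then order $S$ by declaring that $a\le b$ if $ab=a$, so that a product is the greatest lower bound of its factors.

\section{Reduction to simplicial homology}\label{s:reduction}

The following standard argument is part of \cite[\S3]{C1}. It is needed only for Corollary~\ref{c:symm}. Recall that $\HH^*(A,M)$ is the cohomology of the complex of bounded multilinear maps $f:A^n\to M$ under the Hochschild coboundary $\delta$.

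\begin{propn}\label{p:reduction}
Let $S$ be a unital semilattice. Suppose that there are bounded linear maps $\sigma_n:\C_n\to\C_{n+1}$ such that $d\sigma_n+\sigma_{n-1}d=\id$ for all $n\ge1$. Then $\HH^n(A,M)=0$ for all $n\ge1$ and every symmetric Banach $A$-bimodule $M$ on which $1$ acts as the identity.
\end{propn}

\begin{proof}
With $A$ acting on the initial entry, $\C_n$ is the free Banach $A$-module on the tuples with $x_0=1$, and $d$ is a module map. Put $\rho_0=0$. For $n\geq 1$, let $\rho_n:\C_n\to\C_{n+1}$ be the bounded module map which agrees with $\sigma_n(\id-\rho_{n-1}d)$ on these generators.

We claim that $d\rho_n+\rho_{n-1}d=\id$ for $n\ge1$. The map $\id-\rho_{n-1}d$ takes values in the cycles: this is trivial for $n=1$, and otherwise follows from the claim for $n-1$. Since $d\sigma_n$ fixes cycles, the claim for $n$ holds on the generators, and hence everywhere.

Cochains $f$ correspond to bounded module maps $F:\C_n\to M$ by the formula $F(\bx)=x_0f(x_1,\dots,x_n)$. As $M$ is symmetric, $\delta f$ corresponds to $Fd$. If $Fd=0$, then $F=(F\rho_{n-1})d$, so $f$ is a coboundary.
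\end{proof}

\section{Statement of the main theorem}\label{s:statement}

The next theorem contains the main theorem of \cite{C1} in both its forms (Theorems 4.2 and 7.1 of the arXiv version). It also gives an explicit norm bound, and does not require an identity element.

\begin{thm}\label{t:main}
For every semilattice $S$ there are bounded linear maps $\sigma_n:\C_n\to\C_{n+1}$ $(n\ge0)$, natural in $S$, such that $\norm{\sigma_n}\le(2n+2)^{n+1}$ and
\[ d\sigma_n+\sigma_{n-1}d=\id\qquad(n\ge1). \]
In particular, $\ell^1(S)$ is simplicially trivial, and its simplicial homology vanishes in all positive degrees.
\end{thm}

\begin{coroll}\label{c:symm}
If $S$ is a semilattice and $M$ is a symmetric Banach $\ell^1(S)$-bimodule, then $\HH^n(\ell^1(S),M)=0$ for all $n\ge1$.
\end{coroll}

\begin{proof}[Deduction from Theorem~\ref{t:main}]
Form $S^\#$ by adjoining a new identity $1$, and let $1$ act as the identity on $M$. Extend an $n$-cocycle $f$ to $S^\#$ by giving it the value $0$ whenever an argument is $1$. The extension is a cocycle: if an argument of its coboundary is $1$, then the two terms which remove that argument cancel, and the others vanish. By Theorem~\ref{t:main} and Proposition~\ref{p:reduction}, the extension equals $\delta g$ for some bounded cochain $g$. Now restrict $g$ to $S$.
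\end{proof}

\section{A homotopy built from partial products}\label{s:homotopy}

In this section $S$ may be any \emph{band}, that is, any semigroup of idempotents. For $\bx=(x_0,\dots,x_n)$ write $p_i=x_0x_1\cdots x_i$. Define $h:\C_n\to\C_{n+1}$ by
\[
h=\sum_{i=0}^n(-1)^ih_i,\qquad h_i\bx=(p_0,\dots,p_i,p_i,x_{i+1},\dots,x_n).
\]
For $n\ge1$, put $\bu_i=\partial_{n+1}h_i\bx$ for $0\le i\le n$, and $\bv_i=h_i\partial_n\bx$ for $0\le i<n$. Thus $\bu_n=(p_nx_0,p_1,\dots,p_n)$. For $i<n$, both $\bu_i$ and $\bv_i$ are obtained from the tuple
\begin{equation}\label{eq:w}
(p_0,\dots,p_i,p_i,x_{i+1},\dots,x_{n-1})
\end{equation}
by multiplying some entries on the left by $x_n$: only the initial entry for $\bu_i$, and the first $i+2$ entries for $\bv_i$.

\begin{lemma}\label{l:prism}
For $n\ge1$,
\[ (\id-dh-hd)\bx=\bu_n+\sum_{i=0}^{n-1}(-1)^{n+i}(\bu_i-\bv_i). \]
\end{lemma}

\begin{proof}
Let $\bz_j=(p_0,\dots,p_j,x_{j+1},\dots,x_n)$, so that $\bz_0=\bx$. We have $p_jp_j=p_j$ and $p_jp_{j+1}=p_jx_{j+1}=p_{j+1}$. Hence, for $0\le i,j\le n$,
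\[
\partial_jh_i\bx=\begin{cases}
h_{i-1}\partial_j\bx&\text{if } j<i,\\
\bz_j&\text{if } j=i\text{ or }j=i+1,\\
h_i\partial_{j-1}\bx&\text{if } j>i+1.
\end{cases}
\]
(In the first case, both sides are $h_i\bx$ with the entry $p_j$ deleted.) Now add
\[
dh\bx=\sum_{i=0}^n\sum_{j=0}^{n+1}(-1)^{i+j}\partial_jh_i\bx
\quad\text{and}\quad
hd\bx=\sum_{i=0}^{n-1}\sum_{j=0}^{n}(-1)^{i+j}h_i\partial_j\bx .
\]
The first case cancels the terms of $hd\bx$ with $j\le i$, and the third cancels those with $i<j<n$. The middle case contributes $\sum_{j=0}^n\bz_j-\sum_{j=1}^n\bz_j=\bx$. What remain are the terms of $dh\bx$ with $j=n+1$ and those of $hd\bx$ with $j=n$. These are $(-1)^{n+1+i}\bu_i$ and $(-1)^{n+i}\bv_i$ respectively.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Let $S$ be a semilattice, and write $e=x_0\cdots x_n$ for the product of the entries of $\bx$. Define $c:\C_n\to\C_{n+1}$ by $c\bx=(e,\dots,e)$, and put
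\[ k=h+c,\qquad R=\id-dk-kd. \]
Let $n\ge1$, and let $\bv_n$ denote the constant tuple $(e,\dots,e)\in\C_n$. Face maps do not change $e$, so $dc\bx$ and $cd\bx$ are alternating sums of $n+2$ and $n+1$ copies of $\bv_n$. Exactly one of these numbers is odd, so $(dc+cd)\bx=\bv_n$. By Lemma~\ref{l:prism},
\begin{equation}\label{eq:R}
R\bx=\sum_{i=0}^n(-1)^{n+i}(\bu_i-\bv_i).
\end{equation}

\begin{lemma}\label{l:nilpotent}
For $n\ge1$ we have $R^{n+1}=0$ on $\C_n$.
\end{lemma}

\begin{proof}
Let $\by$ be any of the tuples $\bu_i$, $\bv_i$. Its entries are products of entries of $\bx$, so they are all $\ge e$. Moreover,
\begin{equation}\label{eq:shift}
y_0\le x_0x_n,\qquad y_{r+1}\le x_r\quad(0\le r<n).
\end{equation}
For $i<n$ this can be read off from \eqref{eq:w}, and it is clear for $\bu_n=(e,p_1,\dots,p_n)$ and $\bv_n=(e,\dots,e)$. In particular, the product of the entries of $\by$ is again $e$.

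For $0\le m\le n$, let $F_m$ be the closed span of the tuples satisfying
\[ x_0\cdot x_{m+1}\cdots x_n=e. \]
Thus $F_0=\C_n$, while $F_n$ is spanned by the tuples with $x_0=e$. If $m<n$ and $\bx\in F_m$, then \eqref{eq:shift} gives
\[ e\le y_0\cdot y_{m+2}\cdots y_n\le x_0x_n\cdot x_{m+1}\cdots x_{n-1}=e, \]
so $\by\in F_{m+1}$. Hence $R^n$ maps $\C_n$ into $F_n$. Finally, if $x_0=e$, then every $p_i$ equals $e$ and is unchanged on multiplication by $x_n$. So $\bu_i=\bv_i$ for all $i$, and $R\bx=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $n\ge1$, Lemma~\ref{l:nilpotent} shows that $dk+kd=\id-R$ is invertible on $\C_n$, with inverse $G_n=\id+R+\dots+R^n$. Put
\[ \sigma_0=0,\qquad \sigma_n=kG_n\quad(n\ge1). \]
Since $dk+kd$ commutes with $d$, we have $G_{n-1}d=dG_n$ for $n\ge2$, and therefore $\sigma_{n-1}d=kdG_n$. The last identity also holds for $n=1$, because $d=0$ on $\C_1$. Thus, for all $n\ge1$,
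\[ d\sigma_n+\sigma_{n-1}d=(dk+kd)G_n=\id. \]

The maps $d$ and $k$ are natural, since they are given by fixed formulas in products of entries. Hence so is $\sigma_n$. On $\C_n$ we have $\norm k\le n+2$ and, by \eqref{eq:R}, $\norm R\le2n+2$. So for $n\ge1$,
\[ \norm{\sigma_n}\le(n+2)\,\frac{(2n+2)^{n+1}-1}{2n+1}\le(2n+2)^{n+1}. \]
Finally, a cycle $z\in\C_n$ equals $d\sigma_nz$, and a cocycle $f\in\C_n'$ equals $(f\sigma_{n-1})d$.
\end{proof}

\begin{eg}
For $n=1$ and $e=ab$, we find that $R(a,b)=(e,e)-(e,a)$ and
\[ \sigma_1(a,b)=(a,a,b)-(a,e,e)-(e,e,a)+2(e,e,e). \]
\end{eg}

\section{Closing thoughts}\label{s:closing}

The maps $\sigma_n$ have integer coefficients, so they also split the algebraic Hochschild complex of a semilattice algebra over any commutative ring, in positive degrees.

Since Lemma~\ref{l:prism} does not use commutativity, the argument also recovers the following theorem of Choi, Gourdeau and White \cite{CGW}, without passing through cyclic cohomology.

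\begin{thm}
If $S$ is a band, then $\ell^1(S)$ is simplicially trivial.
\end{thm}

\begin{proof}
By McLean's theorem \cite{Mc}, there is a homomorphism $\pi$ from $S$ onto a semilattice such that $xyz=xz$ whenever $x,y,z$ lie in one fibre of $\pi$. Fix $n\ge1$, and let $D\subseteq\C_n$ be the closed span of the tuples whose entries all lie in one fibre.

Consider the chain map $T=\id-dh-hd$. By Lemma~\ref{l:prism}, every tuple $\by$ occurring in $T\bx$ satisfies \eqref{eq:shift} after $\pi$ is applied to all entries, and the product of its entries has the same image $\alpha=\pi(x_0\cdots x_n)$. As in Lemma~\ref{l:nilpotent}, after $n$ applications of $T$ the initial entry lies in $\pi^{-1}(\alpha)$. By \eqref{eq:shift}, each further application lengthens by one the initial run of entries in that fibre, until the run fills the tuple. Hence $T^{2n}(\C_n)\subseteq D$.

On $D$ we use the contraction for rectangular bands from \cite[\S3]{CGW}. Choose one element in each fibre. If all entries of a tuple $\bx$, of any length, lie in the fibre with chosen element $z$, put $\tau\bx=(x_0z,zx_0,x_1,x_2,\dots)$; otherwise put $\tau\bx=0$. On $D$ we have $\partial_0\tau=\id$ and $\partial_{j+1}\tau=\tau\partial_j$ for $0\le j\le n$, so $d\tau+\tau d=\id$ there. Set
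\[ \gamma=h(\id+T+\dots+T^{2n-1})+\tau T^{2n}, \]
using this same formula on $\C_n$ and on $\C_{n-1}$. Then $\gamma$ is bounded, and on $\C_n$ we have $d\gamma+\gamma d=(\id-T^{2n})+T^{2n}=\id$. So every $n$-cocycle $f$ equals $(f\gamma)d$.
\end{proof}

\end{document}
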